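\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Para}{\operatorname{Para}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bv}{{\mathbf v}}
\renewcommand{\c}{\mathfrak{c}}

\title{A sharp converse to the wall crossing formula for partition functions}
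\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\small \tableofcontents}

\section{Introduction}

Let $\Gamma$ be a lattice in a real vector space $V$ of dimension $r\geq 1$. By a {\bf system} we mean a finite sequence $\Phi$ of vectors of $\Gamma$ which spans $V$ and lies in an open half space. The {\bf partition function} $k(\Phi)(a)$ counts the nonnegative integral solutions of $\sum t_\phi\phi=a$, and the volume function $\vol(\Phi)(a)$ measures the polytope of nonnegative real solutions. On each chamber $\c$ of $\Phi$, these functions are given by a quasi-polynomial $k(\Phi,\c)$ and a polynomial $v(\Phi,\c)$. The chambers are separated by walls, that is, by hyperplanes spanned by vectors of $\Phi$.

Paradan \cite{Par} computed the jumps between two chambers adjacent along a wall $W$. Boysal and Vergne \cite{BV} put them in the form
\begin{equation}\label{wc}
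\begin{split}
v(\Phi,\c_1)-v(\Phi,\c_2)&=\Pol(v_{12},\Phi\setminus W,E),\\
k(\Phi,\c_1)-k(\Phi,\c_2)&=\Para(k_{12},\Phi\setminus W,E).
\end{split}
\end{equation}
Here $E$ is the primitive equation of $W$ positive on $\c_1$, the functions $v_{12}$ and $k_{12}$ are those of the chamber of $\Phi\cap W$ which is being crossed, and $\Pol$ and $\Para$ are one-dimensional residues, recalled in Section \ref{sec:res}. It follows that the first jump is divisible by $E^{|\Phi\setminus W|-1}$. The second vanishes at the lattice points of the strip $W-Z(\Phi)^\circ$, where $Z(\Phi)^\circ$ is the interior of the zonotope $Z(\Phi)=\sum[0,1]\phi$. This last fact is due to Szenes and Vergne \cite{SV}, and Paradan showed that the strip cannot be widened.

Since then, De Concini, Procesi and Vergne \cite{DPV} have extended Paradan's formula to a space of functions defined by difference equations attached to $\Phi$, and Berline and Vergne \cite{BeV} have lifted it to an identity between polytopes. In all these works the vectors $\Phi$ are given in advance. In this article, we start from an arbitrary piecewise function, with no vectors given, and we decide exactly when its jumps have the shape (\ref{wc}). The answer is that (\ref{wc}) is the equality case of a general inequality, and that all other functions miss equality by a definite amount. We know of no earlier converse of this kind. To state it, we need some definitions.

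A {\bf spline} $f$ consists of a finite set of rational hyperplanes through $0$ and, for each connected component $\c$ of their complement (a cell), of an exponential polynomial $f_\c$ on $\Gamma$ (a piece). Polynomials and quasi-polynomials are special cases of exponential polynomials. If two cells share a facet lying in $H$, the difference of their pieces is a {\bf jump} across $H$. We denote by $\delta(f)$ the dimension of the space $M(f)$ spanned by all the translates of all the jumps.

The spline is {\bf pointed} if it is nonzero and the closed convex cone $C(f)$ generated by the cells with $f_\c\neq0$ contains no line. It is {\bf flat} if it is a finite sum of splines having a single piece on a polyhedral cone containing a line, and vanishing outside this cone. A pointed spline is never flat (Lemma \ref{polar}).

We measure the vanishing of the jumps in two ways. Let $E_H$ be a primitive integral equation of $H$, and let $\mu$ be the Lebesgue measure for which $\Gamma$ has covolume $1$.
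\begin{itemize}
\item Suppose that the pieces are polynomials. A family $m=(m_H)$ of positive integers, indexed by a finite set $\CW$ of hyperplanes, is {\bf admissible} if the jumps across $H$ are divisible by $E_H^{m_H-1}$ for $H\in\CW$, and are zero for $H\notin\CW$. With $\C[V]$ the ring of polynomial functions on $V$, we put
$$e(m)=\limsup_{k\to\infty}\ k^{-r}\dim \C[V]/(E_H^{km_H}:H\in\CW).$$
\item A convex body $B\subset V$ is {\bf admissible} if, for every $H$, the jumps across $H$ vanish on $\Gamma\cap(H-B^\circ)$.
\end{itemize}

Finally, in a {\bf twisted} system each vector carries a number $\zeta_\phi\in\C^*$, and $k(\Phi)$ counts the solution $(t_\phi)$ with weight $\prod\zeta_\phi^{t_\phi}$. We write $\tau(\gamma)$ for translation by $\gamma$. The spaces $\CD(\Phi\cap H)$ and $DM(\Phi\cap H)$ below are the Dahmen--Micchelli spaces of functions on $H$ (Section \ref{sec:dm}). They contain $v_{12}$ and $k_{12}$ respectively, and they are zero unless $H$ is a wall.

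\begin{theorem}\label{main}
Let $f$ be a spline which is not flat.
\begin{itemize}
\item Suppose that the pieces are polynomials. Then $e(m)\leq\delta(f)$ for every admissible $m$, and the following are equivalent.
\begin{itemize}
\item[\rm(a)] $e(m)=\delta(f)$ for some admissible $m$.
\item[\rm(b)] $e(m)>\delta(f)-\frac14$ for some admissible $m$.
\item[\rm(c)] There is a system $\Phi$ such that each jump, across any hyperplane $H$, is of the form $\Pol(q,\Phi\setminus H,E_H)$ with $q\in\CD(\Phi\cap H)$.
\end{itemize}
If $f$ is pointed, these conditions hold if and only if $f$ is a multiple of the spline $\bv(\Phi)=(v(\Phi,\c))_\c$ of some system.

\item In all cases, $\mu(B)\leq\delta(f)$ for every admissible $B$, and the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\mu(B)=\delta(f)$ for some admissible $B$.
\item[\rm(b)] $\mu(B)>\delta(f)-\frac13$ for some admissible $B$.
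\item[\rm(c)] There are a twisted system $\Phi$ and $\gamma\in\Gamma$ such that each jump, across any hyperplane $H$, is of the form $\tau(\gamma)\Para(q,\Phi\setminus H,E_H)$ with $q\in DM(\Phi\cap H)$.
\end{itemize}
If $f$ is pointed, these conditions hold if and only if $f$ is a multiple of $\tau(\gamma)\bk(\Phi)$, where $\gamma\in\Gamma$ and $\bk(\Phi)=(k(\Phi,\c))_\c$ is the spline of some twisted system.
\end{itemize}
The constant $\frac14$ is optimal for every $r\geq2$, and $\frac13$ is optimal for every $r\geq3$.
\end{theorem}

If the jumps are polynomials, the system in the second item is untwisted and unimodular (Corollary \ref{unimod}). Thus the two items are converses to the two items of \cite[Theorem 1]{BV}.

The proof finds the vectors of $\Phi$ one at a time, as edges of a cone. It applies to the spline itself the method of deletion and contraction, which is classical for a given system \cite{DM1,DM2,AP}. We treat pointed splines first, and the general case in Section \ref{sec:gen}. The optimality of the constants is proved in Section \ref{sec:ex}.

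\subsection*{List of Notations}
\[\begin{array}{ll}
U&\mbox{dual of $V$; $x\in U$, $a\in V$.}\\
\tau(\gamma)&\mbox{the operator $(\tau(\gamma)F)(a)=F(a-\gamma)$.}\\
D(\phi),\ D(\Psi)&\mbox{$1-\zeta_\phi\tau(\phi)$, and the product of these over a sequence $\Psi$.}\\
\partial(\phi),\ \partial(\Psi)&\mbox{derivative along $\phi$, and the product of these over $\Psi$.}\\
b(\Phi)&\mbox{number of subsequences of $\Phi$ which are bases of $V$.}\\
\pi_\phi&\mbox{projection $V\to V/\R\phi$; the quotient has lattice $\pi_\phi\Gamma$.}\\
f_v&\mbox{piece of $f$ on the cell containing $v$.}\\
f[z],\ f[B]&\mbox{functions on $\Gamma$ obtained by gluing the pieces of $f$.}
\end{array}\]

\section{Splines and partition functions}

\subsection{Definitions and notations}

Hyperplanes are linear and rational, and polyhedral cones are rational. A convex body is a compact convex set with nonempty interior. We identify two splines when their pieces $f_v$ agree for $v$ outside finitely many hyperplanes. Operators act on a spline piece by piece, the cells being unchanged. A pointed spline has a zero piece, so $M(f)$ is then spanned by the translates of its pieces. To start inductions, we agree that in dimension $0$ a pointed spline is a nonzero constant, and that $\delta$, $\mu$, $e$ and $b$ equal $1$.

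An exponential polynomial is a finite sum $\sum_y e^{\la a,y\ra}Q_y(a)$, with $y\in U\otimes\C$ and $Q_y$ polynomial. We say that a point is far inside a cone if it lies in the cone at a large distance from its boundary. We will often use two facts.
\begin{itemize}
\item[(F1)] An exponential polynomial which vanishes at all lattice points far inside a nonempty open cone is zero.
\item[(F2)] If $D(\phi)F=0$, the support of $F$ is invariant under $\Z\phi$. Hence $F=0$ if this support lies in finitely many translates of a closed convex cone containing no line, or in a half space whose boundary is transverse to $\phi$.
\end{itemize}

We call $z\in V$ generic if $z+\Gamma$ meets no hyperplane. Such points are dense. For a spline $f$ and a generic $z$, define a function on $\Gamma$ by
$$f[z](a)=f_{a+z}(a).$$
It equals $f_\c$ far inside $\c$. By (F1), an equality $f[z]=g[z']$ implies $f=g$.

\begin{lemma}\label{glue}
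Let $B_1,B_2$ be convex bodies, possibly equal. The convex hull $B$ of $B_1\cup B_2$ is admissible if and only if $f[z]$ is the same function for all generic $z\in B_1^\circ\cup B_2^\circ$.
\end{lemma}
\begin{proof}
A lattice point $a$ lies in $H-B^\circ$ exactly when $H$ separates $a+z$ from $a+z'$ for some generic $z,z'\in B_1^\circ\cup B_2^\circ$. Two cells can be joined by a chain of adjacent cells crossing only the hyperplanes which separate them. So if $B$ is admissible, then $f_{a+z}(a)=f_{a+z'}(a)$ for all $a$ and all such $z,z'$.

Conversely, let $J=f_{\c_1}-f_{\c_2}$ be a jump across $H$, and let $a+z$ and $a+z'$ lie on the sides of $\c_1$ and $\c_2$ respectively. For $w\in\Gamma\cap H$ far inside the common facet, we have
$J(a+w)=f[z](a+w)-f[z'](a+w)=0$. By (F1) applied in $H$, we get $J(a)=0$.
\end{proof}

When $B$ is admissible, we denote this common function by $f[B]$. Then $B-\gamma$ is admissible for $\tau(\gamma)f$, and $(\tau(\gamma)f)[B-\gamma]=\tau(\gamma)(f[B])$.

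Let $\phi\in\Gamma$ be primitive, and put $B'=B\cap(B-\phi)$. Let $\ell_\phi$ be the function on $\pi_\phi B$ giving the length, in units of $\phi$, of the chords of $B$ parallel to $\phi$. Then $\mu(B)=\int\ell_\phi$ and $\mu(B')=\int\max(\ell_\phi-1,0)$. Therefore
\begin{equation}\label{delB}
\mu(B)\leq\mu(B')+\mu(\pi_\phi B).
\end{equation}
If $B=Z(\Phi)$ and $\phi\in\Phi$, then $B'=Z(\Phi\setminus\{\phi\})$ and equality holds.

An {\bf edge} of a pointed spline $f$ is the primitive generator of an extremal ray of $C(f)$. The edges span $V$.

\begin{lemma}\label{loc}
Let $\phi$ be an edge of $f$, and put $f^\phi_v=f_{v+t\phi}$ for $t$ large. Then $f^\phi_v$ depends only on $\pi_\phi v$, it is not identically zero, and it vanishes for $\pi_\phi v$ outside a cone containing no line. Its jumps across a hyperplane $H\ni\phi$ are jumps of $f$ across $H$.
\end{lemma}
\begin{proof}
The pieces of $f^\phi$ are the $f_\c$ with $\phi\in\overline\c$, and its cells are cut out by those hyperplanes of $f$ which contain $\phi$. This gives the first and last assertions. Since $\phi$ is extremal, it lies in the closure of a cell with $f_\c\neq0$, and $\pi_\phi C(f)$ contains no line.
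\end{proof}

\subsection{Chambers and Dahmen--Micchelli spaces}\label{sec:dm}

For any twisted sequence $\Phi$ of nonzero vectors of $\Gamma$, let $DM(\Phi)$ be the space of exponential polynomials killed by $D(\Phi\setminus H)$ for every hyperplane $H$. Let $\CD(\Phi)$ be the space of polynomials killed by all the $\partial(\Phi\setminus H)$. Both are zero if $\Phi$ does not span $V$. The operator $D(\phi)$ maps $DM(\Phi)$ to $DM(\Phi\setminus\{\phi\})$, and $\partial(\phi)$ maps $\CD(\Phi)$ to $\CD(\Phi\setminus\{\phi\})$. We use the following known results.

\begin{proposition}\label{known}
\begin{itemize}
\item {\rm(\cite{DM1,BDR}; see \cite[Section 3]{HR}.)} If $\Phi$ spans $V$, then
$$\dim\CD(\Phi)=\dim\C[V]/(E_W^{|\Phi\setminus W|}:W\mbox{ a wall})=b(\Phi).$$
\item {\rm(\cite{BV}.)} For a system $\Phi$, the polynomials $v(\Phi,\c)$ lie in $\CD(\Phi)$ and satisfy the first formula in {\rm(\ref{wc})}.
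\item {\rm(\cite[Theorem 0.2]{SV}.)} For each chamber $\c$ of a twisted system $\Phi$, there is an exponential polynomial $k(\Phi,\c)$ equal to $k(\Phi)$ on $\Gamma\cap(\c-Z(\Phi))$.
\end{itemize}
\end{proposition}

The exterior of the cone generated by $\Phi$ counts as a chamber, with piece $0$. Put $m^\Phi=(|\Phi\setminus W|)_{W\,{\rm wall}}$. Applying the first item with each vector repeated $k$ times, we get
\begin{equation}\label{eb}
e(m^\Phi)=b(\Phi).
\end{equation}
By the third item and Lemma \ref{glue}, $Z(\Phi)$ is admissible for $\bk(\Phi)$, and $\bk(\Phi)[Z(\Phi)]=k(\Phi)$. The function $D(\Phi\setminus H)k(\Phi)=k(\Phi\cap H)$ is supported on $H$, so the pieces of $\bk(\Phi)$ lie in $DM(\Phi)$ by (F1).

The next bound is also classical (see \cite{DM2,BAR}). We include the short proof in the twisted setting.

\begin{lemma}\label{dimDM}
We have $\dim DM(\Phi)\leq\mu(Z(\Phi))$.
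\end{lemma}
\begin{proof}
As $1-\zeta t^n=\prod_{\eta^n=\zeta}(1-\eta t)$, we may split the vectors into primitive ones without changing $DM(\Phi)$ or $Z(\Phi)$. We argue by induction on $r$, then on the length of $\Phi$, and we may assume that $\Phi$ spans $V$. Take $\phi\in\Phi$ and $y$ with $e^{\la\phi,y\ra}=\zeta_\phi$. The functions killed by $D(\phi)$ are the $e^{\la a,y\ra}q(\pi_\phi a)$. Let $\overline\Phi$ consist of the nonzero vectors $\pi_\phi\psi$, $\psi\in\Phi$, with twists $\zeta_\psi e^{-\la\psi,y\ra}$. Such a function lies in $DM(\Phi)$ exactly when $q\in DM(\overline\Phi)$. Thus
$$\dim DM(\Phi)\leq\dim DM(\Phi\setminus\{\phi\})+\dim DM(\overline\Phi).$$
We conclude by the equality case of (\ref{delB}).
\end{proof}

\section{Two residue operators}\label{sec:res}

\subsection{Residue formula}

Fix a hyperplane $H$ with primitive equation $E$, and a twisted sequence $\Psi$ of lattice vectors outside $H$. We call $\la a,E\ra$ the level of $a$. The following operators are those of \cite{BV}, with twists and arbitrary exponentials allowed.

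\begin{definition}
\begin{itemize}
\item If $q$ is the restriction to $H$ of a polynomial $Q$, then
$$\Pol(q,\Psi,E)(a)=\Res_{z=0}\Big(Q(\partial_x)\frac{e^{\la a,x+zE\ra}}{\prod_{\psi\in\Psi}\la\psi,x+zE\ra}\Big)_{x=0}.$$
\item If $q$ is the restriction to $\Gamma\cap H$ of $\sum_ye^{\la a,y\ra}Q_y(a)$, then $\Para(q,\Psi,E)(a)$ is
$$\sum_y\sum_{z_0\in\C/2i\pi\Z}\Res_{z=z_0}\Big(Q_y(\partial_x)\frac{e^{\la a,x+y+zE\ra}}{\prod_{\psi\in\Psi}(1-\zeta_\psi e^{-\la\psi,x+y+zE\ra})}\Big)_{x=0}.$$
\end{itemize}
\end{definition}

Expand $(1-\zeta_\psi e^{-\psi})^{-1}$ as $\sum_{n\geq0}\zeta_\psi^ne^{-n\psi}$ if $\psi$ has positive level, and as $-\sum_{n<0}\zeta_\psi^ne^{-n\psi}$ otherwise. Write the product of these series as $\sum_bK^+(b)e^{-b}$. Define $K^-$ in the same way with $-E$ in place of $E$. Extending $q$ by zero to $\Gamma$, we have
\begin{equation}\label{conv}
\Para(q,\Psi,E)=K^+*q-K^-*q.
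\end{equation}
Indeed, the function whose residues we add is a rational function of $s=e^z$. The sum of the residues is its constant term at $s=\infty$ minus its constant term at $s=0$. Before $Q_y(\partial_x)$ is applied, these terms are the finite sums $\sum_{w\in\Gamma\cap H}K^\pm(a-w)e^{\la w,x+y\ra}$, and (\ref{conv}) follows. In particular $\Para$ depends only on $q$. The same holds for $\Pol$ by \cite[Section 3.1]{BV}.

\subsection{Some properties}

By (\ref{conv}), applying $D(\psi)$ to $\Para(q,\Psi,E)$ removes $\psi$ from $\Psi$ when $\psi\in\Psi$. Applying $D(\phi)$ with $\phi\in H$ replaces $q$ by $D(\phi)q$. The same rules hold for $\Pol$ and derivatives \cite[Section 3.2]{BV}. Both operators are zero when $\Psi$ is empty.

\begin{lemma}\label{char}
Suppose that $n=|\Psi|\geq1$. Both operators are injective in $q$.
\begin{itemize}
\item The image of $\Pol$ consists of the polynomials $J$ divisible by $E^{n-1}$ such that $\partial(\Psi)J=0$. If $q\neq0$, then $\Pol(q,\Psi,E)$ is not divisible by $E^n$.
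\item The image of $\Para$ consists of the exponential polynomials $J$ vanishing on $\Gamma\cap(H-Z(\Psi))^\circ$ such that $D(\Psi)J=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Each derivative falling on the denominator of $\Pol$ raises the order of the pole. Hence
$$\Pol(q,\Psi,E)\equiv\frac{E^{n-1}Q}{(n-1)!\prod\la\psi,E\ra}\pmod{E^n}.$$
If $J$ is as in the first item, we can thus choose $q$ so that $J-\Pol(q,\Psi,E)$ is divisible by $E^n$. On nonzero multiples of $E^n$, the operator $\partial(\Psi)$ lowers the order of vanishing along $H$ by exactly $n$. So this difference is zero.

Let $[-d^-,d^+]$ be the range of $E$ on $Z(\Psi)$. The strip in the second item consists of the levels strictly between $-d^+$ and $d^-$. The function $K^+$ is supported in levels $\geq d^-$, with a single point in level $d^-$, and $K^-$ is supported in levels $\leq-d^+$. So (\ref{conv}) vanishes on the strip, and on level $d^-$ it is a nonzero multiple of a translate of $q$.

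Conversely, write $J=J^+-J^-$, with $J^+$ supported in levels $\geq d^-$ and $J^-$ in levels $\leq-d^+$. The function
\begin{equation}\label{recover}
q=D(\Psi)J^+=D(\Psi)J^-
\end{equation}
is supported both in levels $\geq0$ and in levels $\leq0$, hence on $H$. By (F2), $J^\pm=K^\pm*q$. Looking at level $d^-$, we see that $q$ is an exponential polynomial.
\end{proof}

\begin{proposition}\label{image}
Let $\Phi$ be a twisted system, $H$ any hyperplane, and $\Psi=\Phi\setminus H$.
\begin{itemize}
\item The functions $\Pol(q,\Psi,E)$, $q\in\CD(\Phi\cap H)$, are exactly the elements of $\CD(\Phi)$ divisible by $E^{|\Psi|-1}$.
\item The functions $\Para(q,\Psi,E)$, $q\in DM(\Phi\cap H)$, are exactly the elements of $DM(\Phi)$ vanishing on $\Gamma\cap(H-Z(\Phi)^\circ)$.
\end{itemize}
\end{proposition}
\begin{proof}
For a hyperplane $H'\neq H$ and $L=H\cap H'$, we have
$$D(\Phi\setminus H')\Para(q,\Psi,E)=\Para\big(D((\Phi\cap H)\setminus L)q,\Psi\cap H',E\big).$$
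Every hyperplane $L$ of $H$ arises from an $H'$ meeting $\Psi$, namely $L+\R\psi$. By injectivity, $\Para(q,\Psi,E)\in DM(\Phi)$ if and only if $q\in DM(\Phi\cap H)$. Lemma \ref{char} now gives the second item. The first is proved in the same way, with derivatives in place of differences.
\end{proof}

Let us check that the formula of Boysal and Vergne survives twisting.

\begin{proposition}
The second formula in {\rm(\ref{wc})} holds for twisted systems.
\end{proposition}
\begin{proof}
By Proposition \ref{image}, the jump $J$ equals $\Para(q,\Psi,E)$, with $\Psi=\Phi\setminus W$ and $q$ given by (\ref{recover}). Within a fixed distance of a point $w\in\Gamma\cap W$ far inside the common facet of two cells, we have $k(\Phi)=k(\Phi,\c_2)+J^+$. Applying $D(\Psi)$ gives $k(\Phi\cap W)(w)=q(w)$. Thus $q=k_{12}$ by (F1).
\end{proof}

\section{Converse for the volume: pointed case}

\subsection{Powers of linear forms}

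Let $m=(m_H)_{H\in\CW}$ be a family of positive integers and let $0\neq\phi\in\Gamma$. Put $m'_H=m_H$ if $\phi\in H$, and $m'_H=m_H-1$ otherwise. If some $m'_H$ is zero, then $e(m')=0$. Let $\overline m$ be the family $(m_H)_{H\ni\phi}$, viewed in $V/\R\phi$. The proof of the next lemma is modelled on the exact sequences for power ideals in \cite{AP}.

\begin{lemma}\label{dele}
We have $e(m)\leq e(m')+e(\overline m)$.
\end{lemma}
\begin{proof}
By duality, $\C[V]/(E_H^{n_H})$ has the same dimension as the space $\CP(n)$ of polynomials $p$ on $U$ such that $\deg_zp(x+zE_H)<n_H$ for all $H\in\CW$. Restriction to $\phi^\perp$ maps $\CP(n)$ to $\CP(\overline n)$. Its kernel is $\phi\,\CP(n')$, because degrees in $z$ add in products. Repeating this $k$ times, starting from $n=km$, we get
$$\dim\CP(km)\leq\dim\CP(km')+k\dim\CP(k\overline m).$$
Divide by $k^r$.
\end{proof}

\begin{lemma}\label{threequarters}
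Suppose that $m_H=1$ for $r$ independent hyperplanes and for one more hyperplane. Then $e(m)\leq\frac34$.
\end{lemma}
\begin{proof}
In suitable coordinates, the equations are $a_1,\dots,a_r$ and $L=a_1+a_2+c_3a_3+\dots+c_ra_r$. Consider the ring $\C[V]/(a_1^k,\dots,a_r^k,L^k)$ as a module over $\C[a_3,\dots,a_r]/(a_3^k,\dots,a_r^k)$. By Nakayama's lemma, it is generated by lifts of a basis of
$$A_k=\C[a_1,a_2]/(a_1^k,a_2^k,(a_1+a_2)^k).$$
So its dimension is at most $k^{r-2}\dim A_k$. By the Clebsch--Gordan rule, multiplication by $a_1+a_2$ on $\C[a_1,a_2]/(a_1^k,a_2^k)$ has Jordan blocks of sizes $1,3,\dots,2k-1$. Hence $\dim A_k=\sum_{j=1}^k\min(2j-1,k)=\lceil3k^2/4\rceil$.
\end{proof}

\subsection{The inequality and the gap}

\begin{theorem}\label{volpointed}
Let $f$ be a pointed spline with polynomial pieces, and let $m$ be admissible. Then $e(m)\leq\delta(f)$. If $e(m)>\delta(f)-\frac14$, then $f=c\,\bv(\Phi)$ for a constant $c\neq0$ and a system $\Phi\subset C(f)$.
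\end{theorem}
\begin{proof}
We argue by induction on $r$, then on $\delta(f)$. The space $M(f)$ is a translation invariant space of polynomials, so it is stable under derivatives. Let $\phi$ be an edge and $f'=\partial(\phi)f$. Then $M(f')=\partial(\phi)M(f)$.

Apply to $f^\phi$ the highest power of $\partial(\phi)$ which does not kill it. By Lemma \ref{loc}, we obtain a pointed spline on $V/\R\phi$ for which $\overline m$ is admissible. Its pieces lie in the kernel of $\partial(\phi)$ on $M(f)$. Thus $\delta(f')<\delta(f)$ and, by induction, $e(\overline m)\leq\delta(f)-\delta(f')$. Lemma \ref{dele} gives
\begin{equation}\label{defvol}
\delta(f)-e(m)\geq\delta(f')-e(m').
\end{equation}

Suppose that $e(m')>0$. Then all $m'_H$ are positive, so the jumps across any hyperplane transverse to $\phi$ vanish on that hyperplane. The function $a\mapsto f_a(a)$ is therefore continuous on almost every line parallel to $\phi$. As $f$ is pointed,
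\begin{equation}\label{integrate}
f_a(a)=\int_0^\infty f'_{a-t\phi}(a-t\phi)\,dt
\end{equation}
almost everywhere. In particular $f'$ is nonzero, hence pointed, and $m'$ is admissible for it. By induction $e(m')\leq\delta(f')$. This also holds if $e(m')=0$, so the inequality is proved.

Now assume that $e(m)>\delta(f)-\frac14$. There are two cases.
\begin{itemize}
\item We have $f'\neq0$ for some edge $\phi$. By (\ref{defvol}), $e(m')>\delta(f')-\frac14>0$. By induction $f'=c\,\bv(\Phi')$, with $\Phi'\subset C(f')\subset C(f)$. Formula (\ref{integrate}) and Fubini's theorem give $f=c\,\bv([\Phi',\phi])$.
\item We have $f'=0$ for every edge. Then the pieces are constants, $\delta(f)=1$, and $m_H=1$ for each hyperplane carrying a nonzero jump. These hyperplanes have no common line, as $f$ is pointed. By Lemma \ref{threequarters}, there are exactly $r$ of them. So $f$ is constant on each of the orthants which they define. Two distinct closed orthants contain opposite nonzero vectors, so $f$ is supported on a single orthant. Thus $f=c\,\bv(\sigma)$, where the basis $\sigma$ generates this orthant.
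\end{itemize}
This completes the induction.
\end{proof}

By (\ref{wc}) and Lemma \ref{char}, the family $m^\Phi$ is admissible for $\bv(\Phi)$. Combining the inequality with (\ref{eb}) and Proposition \ref{known}, we obtain
\begin{equation}\label{extv}
M(\bv(\Phi))=\CD(\Phi),\qquad e(m^\Phi)=\delta(\bv(\Phi))=b(\Phi).
\end{equation}

\section{Converse for the partition function: pointed case}

The induction is parallel to the preceding one. Its last case is harder, because a function killed by differences in $r$ independent directions need not be constant.

\subsection{The inequality}

\begin{theorem}\label{ineq}
Let $f$ be a pointed spline. For every edge $\phi$ there is a twist $\zeta_\phi$ with the following properties. Put $f'=D(\phi)f$. Then $\delta(f')<\delta(f)$, and for every admissible $B$, with $B'=B\cap(B-\phi)$, we have
\begin{equation}\label{defk}
\mu(\pi_\phi B)\leq\delta(f)-\delta(f'),\qquad
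\delta(f)-\mu(B)\geq\delta(f')-\mu(B')\geq0.
\end{equation}
If $\mu(B')>0$, then $f'$ is pointed, $B'$ is admissible for it, and $f'[B']=D(\phi)(f[B])$.
\end{theorem}
\begin{proof}
We use induction on $r$, then on $\delta(f)$. Let $p$ be a nonzero polynomial of least degree such that $p(\tau(\phi))$ kills $f^\phi$. It is not constant and $p(0)\neq0$, so we can write $p(t)=(1-\zeta_\phi t)p_1(t)$ with $\zeta_\phi\neq0$. Then $p_1(\tau(\phi))f^\phi$ is nonzero, and its pieces lie in the kernel of $D(\phi)$ on $M(f)$. This kernel has dimension $\delta(f)-\delta(f')$, which is therefore positive.

Multiply these pieces by $e^{-\la a,y\ra}$, where $e^{\la\phi,y\ra}=\zeta_\phi$. They become functions on $\pi_\phi\Gamma$, and by Lemma \ref{loc} they form a pointed spline $\overline f$ on $V/\R\phi$, with $\delta(\overline f)\leq\delta(f)-\delta(f')$. The strips $H-B^\circ$ with $\phi\in H$ are invariant under $\R\phi$, so $\pi_\phi B$ is admissible for $\overline f$. The first inequality in (\ref{defk}) follows by induction, and the second follows from (\ref{delB}).

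The third is clear if $\mu(B')=0$. Otherwise, let $z$ be a generic interior point of $B'$. Both $z$ and $z+\phi$ lie in $B^\circ$, so
$$f'[z](a)=f[z](a)-\zeta_\phi f[z+\phi](a-\phi)=D(\phi)(f[B])(a).$$
By Lemma \ref{glue}, $B'$ is admissible for $f'$. By (F2), $f'$ is nonzero, hence pointed. Induction gives $\mu(B')\leq\delta(f')$.
\end{proof}

Together with Lemma \ref{dimDM}, this gives, for every twisted system,
\begin{equation}\label{extk}
M(\bk(\Phi))=DM(\Phi),\qquad\mu(Z(\Phi))=\delta(\bk(\Phi)).
\end{equation}

\subsection{The gap}

\begin{lemma}\label{slab}
Let $c\in\Z^r$ have at least two nonzero entries. The part of the cube $[0,1]^r$ where $t\leq\sum c_ia_i\leq t+1$ has volume at most $\frac34$. If $t\in\Z$, it has volume at most $\frac23$.
\end{lemma}
\begin{proof}
If some $|c_i|\geq2$, integration in $a_i$ gives the bound $\frac12$. Otherwise, substitutions $a_i\mapsto1-a_i$ shift $t$ by an integer and reduce the form to $a_1+\dots+a_k$, with $k\geq2$. For $k=2$ and $k=3$, the volume is largest for the central slab, where it equals $\frac34$ and $\frac23$ respectively. Fixing all coordinates but three gives the bound $\frac23$ for every $k\geq3$. For $k=2$ and $t\in\Z$, the volume is $0$ or $\frac12$.
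\end{proof}

\begin{theorem}\label{kpointed}
Let $f$ be a pointed spline, and let $B$ be admissible with $\mu(B)>\delta(f)-\frac13$. There are $c\neq0$, $\gamma\in\Gamma$ and a twisted system $\Phi\subset C(f)$ of primitive vectors such that
$$f[B]=c\,\tau(\gamma)k(\Phi),\qquad f=c\,\tau(\gamma)\bk(\Phi),\qquad B\subset Z(\Phi)-\gamma.$$
\end{theorem}
\begin{proof}
The first assertion implies the second, since a glued function determines its spline. By Lemma \ref{glue}, the convex hull of $B$ and $Z(\Phi)-\gamma$ is then admissible. Its measure is at most $\delta(f)=\mu(Z(\Phi))$, which gives the third assertion.

We prove the first assertion by induction on $\delta=\delta(f)$. Let $\Sigma$ be the set of edges, with the twists of Theorem \ref{ineq}. Suppose that $f'=D(\phi)f\neq0$ for some $\phi\in\Sigma$. By (\ref{defk}), $\mu(B')>\delta(f')-\frac13>0$. By induction, $D(\phi)(f[B])=c\,\tau(\gamma)k(\Phi')$, with $\Phi'\subset C(f')\subset C(f)$. Then (F2) gives the assertion with $\Phi=[\Phi',\phi]$.

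From now on, $D(\phi)$ kills $M(f)$ for every $\phi\in\Sigma$. The support of each element of $M(f)$ is then invariant under $\Z\Sigma$.

\medskip\noindent{\em Step 1. We enlarge $B$.}
Let $\CW$ be the set of hyperplanes carrying a nonzero jump. For $H\in\CW$, let $S_H$ be the set of integers $-\la a,E_H\ra$, where $a\in\Gamma$ and some jump across $H$ is nonzero at $a$. This set is nonempty, and it is invariant under translation by the integers $\la\phi,E_H\ra$, $\phi\in\Sigma$, which are not all zero. It does not meet $E_H(B^\circ)$. So $E_H(B)$ lies in a closed interval $I_H$ joining two consecutive elements of $S_H$.

Every convex body in $\bigcap_{H\in\CW}E_H^{-1}(I_H)$ is admissible, so this intersection is bounded, by Theorem \ref{ineq}. In particular the $E_H$ span $U$. We replace $B$ by this intersection, which does not change $f[B]$. By (\ref{defk}),
\begin{equation}\label{shadow}
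\mu(\pi_\phi B)\leq\delta\qquad(\phi\in\Sigma).
\end{equation}

\medskip\noindent{\em Step 2. The length $w_H$ of $I_H$ equals $|\la\phi,E_H\ra|$ for all $\phi\in\Sigma\setminus H$.}
Take a jump $J$ across $H$, a point $a$ with $J(a)\neq0$, and $\eta\in\Gamma$ with $\la\eta,E_H\ra=1$. The operator $\tau(\eta)$ is invertible on $M(f)$. Its characteristic polynomial gives a recurrence of order $\delta$ for the sequence $n\mapsto J(a+n\eta)$, which can be run in both directions. This nonzero sequence has $w_H-1$ consecutive zeros. Hence $w_H\leq\delta$.

By periodicity of $S_H$, we have $w_H\leq|\la\phi,E_H\ra|$. If this inequality were strict, we would have $\ell_\phi\leq w_H/(w_H+1)\leq\delta/(\delta+1)$. Then (\ref{shadow}) would give $\mu(B)\leq\delta^2/(\delta+1)\leq\delta-\frac12$, against our hypothesis.

Put $L_H=(E_H-\min I_H)/w_H$. Thus $B$ is defined by the inequalities $0\leq L_H\leq1$, and each affine function $L_H$ has slope $0$ or $\pm1$ along each $\phi\in\Sigma$.

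\medskip\noindent{\em Step 3. No edge lies outside two hyperplanes of $\CW$.}
Suppose that $\phi\in\Sigma$ lies neither in $H$ nor in $H'\neq H$. Replacing $L_H$ by $1-L_H$ if necessary, and likewise for $H'$, we may assume that both functions have slope $1$ along $\phi$. Then $\lambda=L_H-L_{H'}$ is constant on the chords parallel to $\phi$, and $\ell_\phi\leq1-|\lambda|$.

The function $\lambda$ is not constant, and it has integral slopes along $\Sigma$. So its slope along some $\psi\in\Sigma$ is at least $1$ in absolute value. The integral of $|\lambda|$ on a chord parallel to $\psi$ is then at least $\ell_\psi^2/4$. Put $\beta=\mu(B)$. By (\ref{shadow}) and the Cauchy--Schwarz inequality, both $\int\ell_\phi^2$ and $\int\ell_\psi^2$ are at least $\beta^2/\delta$. Therefore
$$\frac{\beta^2}{4\delta}\leq\frac14\int\ell_\psi^2\leq\int_B|\lambda|\,d\mu\leq\int\ell_\phi(1-\ell_\phi)\leq\beta-\frac{\beta^2}{\delta}.$$
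Thus $\beta\leq\frac45\delta$. As $\beta>\delta-\frac13$, we get $\delta=1$, and all the $w_H$ equal $1$.

Choose $r$ independent forms among the $E_H$. Their strips meet in a parallelepiped containing $B$, whose measure is the inverse of the absolute value of their determinant. Since $\beta>\frac23$, these forms are integral coordinates on $\Gamma$, and the parallelepiped is a unit lattice cube. Since $\beta\leq\frac45$, there is a further hyperplane in $\CW$. Lemma \ref{slab} gives $\beta\leq\frac23$, a contradiction.

\medskip\noindent{\em Step 4. Conclusion.}
Choose a basis $\sigma\subset\Sigma$. The sets $\sigma\setminus H$, $H\in\CW$, are nonempty, they are disjoint by Step 3, and there are at least $r$ of them. So $\CW$ is the set of coordinate hyperplanes of $\sigma$, and $f_v$ depends only on the signs of the coordinates of $v$. By Step 2, $B=Z(\sigma)-\gamma$ for some $\gamma\in V$.

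As each $D(\phi)$, $\phi\in\sigma$, kills every piece, we have for generic $z\in B^\circ$
$$D(\sigma)(f[B])(a)=\sum_{I\subset\sigma}(-1)^{|I|}f_{a+z-\sum_{\phi\in I}\phi}(a).$$
The terms cancel in pairs unless all coordinates of $a+z$ lie between $0$ and $1$. So if the left hand side is nonzero, then $a+B\subset Z(\sigma)$, that is, $a=\gamma$. By (F2), $D(\sigma)(f[B])$ is not identically zero. Hence $\gamma\in\Gamma$, and (F2) again gives $f[B]=c\,\tau(\gamma)k(\sigma)$.
\end{proof}

\section{Converse of the wall crossing formula: general case}\label{sec:gen}

\subsection{Reduction to a pointed spline}

We flip cones in the manner of Varchenko \cite{Var} and Lawrence \cite{Law}.

\begin{lemma}\label{polar}
A pointed spline is not flat. If $f$ is not flat, there is a pointed spline $f^+$ whose pieces are linear combinations of pieces of $f$, and whose jumps across each hyperplane $H$ are linear combinations of jumps of $f$ across $H$.
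\end{lemma}
\begin{proof}
Consider functions $v\mapsto g_v$ with values in any vector space, which are constant on the cells of a finite arrangement. Define flatness as for splines, and call $g$ salient if it vanishes outside a polyhedral cone containing no line. The jumps of $g$ across $H$ form a function $j_Hg$ of the same kind on $H$. The map $j_H$ preserves salient functions. It also preserves flat functions, since a line in a cone lies in each of its facets.

A function which is both flat and salient is zero. This is clear in dimension $0$, where no cone contains a line. In higher dimension, all its jumps vanish by induction, so it is constant, hence zero. This proves the first assertion.

Subdivide the cells of $f$ into simplicial cones, and choose $u\in U$ which is nonzero on all their generators. Reversing one generator of such a cone changes the sign of its characteristic function, modulo that of a cone containing a line. Reversing all the generators on which $u<0$, we obtain $f=f^++g$, with $f^+$ salient and $g$ flat. As $f$ is not flat, $f^+\neq0$. Now reduce the values modulo the span of the jumps of $f$ across $H$. Then $j_Hf^+=-j_Hg$ is both salient and flat, hence zero.
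\end{proof}

The passage from $f$ to $f^+$ may lose some jumps. The next two lemmas control them.

\begin{lemma}\label{extrav}
Let $\Phi$ be a system. Let $m$ be a family of positive integers, indexed by a set $\CW$ containing all the walls, with $m_W\leq|\Phi\setminus W|$ for every wall and $e(m)>b(\Phi)-\frac14$. Then $m_W=|\Phi\setminus W|$ for every wall. If $H\in\CW$ and $E_H^{m_H-1}$ divides a nonzero $J\in\CD(\Phi)$, then $H$ is a wall.
\end{lemma}
\begin{proof}
Suppose that $\Phi'=\Phi\setminus\{\phi\}$ spans $V$, and let $\overline\Phi$ be the sequence of nonzero images of $\Phi$ in $V/\R\phi$. We have $b(\Phi)=b(\Phi')+b(\overline\Phi)$, and $e(\overline m)\leq b(\overline\Phi)$ by (\ref{eb}). Lemma \ref{dele} gives $e(m')>b(\Phi')-\frac14>0$. So $(\Phi',m')$ satisfies the same hypotheses, including the positivity of all the $m'_H$. Deleting all but one of the vectors outside a wall $W$, we get $m_W\geq|\Phi\setminus W|$.

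If $\partial(\phi)J\neq0$, then $\CD(\Phi')\neq0$, so $\Phi'$ spans $V$, and we may replace $(\Phi,m,J)$ by $(\Phi',m',\partial(\phi)J)$. We may thus assume that $J$ is constant, so that $m_H=1$. Delete further vectors until $\Phi$ is a basis. Then $e(m)>\frac34$, and by Lemma \ref{threequarters}, $H$ is a wall of this basis.
\end{proof}

\begin{lemma}\label{extrak}
Let $\Phi$ be a twisted system of primitive vectors, and $B\subset Z(\Phi)$ a convex body with $\mu(B)>\mu(Z(\Phi))-\frac13$. If a nonzero $J\in DM(\Phi)$ vanishes on $\Gamma\cap(H-B^\circ)$, then $H$ is a wall, and $J$ vanishes on $\Gamma\cap(H-Z(\Phi)^\circ)$.
\end{lemma}
\begin{proof}
If $\Phi'=\Phi\setminus\{\phi\}$ spans $V$, then (\ref{delB}) shows that $(\Phi',B')$ satisfies the hypothesis on the measures. If $D(\phi)J\neq0$, then $\Phi'$ does span $V$, and we may replace $(\Phi,B,J)$ by $(\Phi',B',D(\phi)J)$. To prove that $H$ is a wall, we may thus assume that all the $D(\phi)$ kill $J$. Deleting further vectors and keeping $J$, we may assume that $\Phi$ is a basis.

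Let $L$ be an equation of $H$ with $L(\Z\Phi)=\Z$, and let $J(a)\neq0$. The support of $J$ is invariant under $\Z\Phi$, so $L(B^\circ)$ misses $-L(a)+\Z$. Suppose that $H$ is not a wall. Lemma \ref{slab} gives $\mu(B)\leq\frac34\mu(Z(\Phi))$, whence $\mu(Z(\Phi))=1$. Then $\Z\Phi=\Gamma$ and $L(a)\in\Z$, so the same lemma gives $\mu(B)\leq\frac23$. This is a contradiction.

Return to the original $\Phi$ and $B$. The face of $Z(\Phi)$ on which $E_H$ is maximal is a translate of $Z(\Phi\cap H)$, of lattice volume at least $1$. For $\psi\in\Phi\setminus H$, the zonotope contains a prism on this face with edge $\psi$ or $-\psi$. So the part of $Z(\Phi)$ where $E_H$ is within distance less than $1$ of its maximum has measure at least $1$, and it must meet $B$. The same holds for the minimum. Thus $E_H(B^\circ)$ and $E_H(Z(\Phi)^\circ)$ contain the same integers.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

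Take $f^+$ as in Lemma \ref{polar}. Then $M(f^+)\subset M(f)$, and any $m$ or $B$ admissible for $f$ is admissible for $f^+$. The two inequalities follow from Theorems \ref{volpointed} and \ref{ineq}. In both items, (a) implies (b). Moreover (b) forces $\delta(f^+)>\delta(f)-1$, so that $M(f^+)=M(f)$.

Assume (b) in the first item. By Theorem \ref{volpointed} and (\ref{extv}), $f^+=c\,\bv(\Phi)$ and $M(f)=\CD(\Phi)$. By (\ref{wc}) and Lemma \ref{char}, each wall $W$ carries a jump of $\bv(\Phi)$ which is not divisible by $E_W^{|\Phi\setminus W|}$. So $W\in\CW$ and $m_W\leq|\Phi\setminus W|$. By Lemma \ref{extrav}, every jump of $f$ across any $H$ is divisible by $E_H^{|\Phi\setminus H|-1}$. Proposition \ref{image} gives (c).

Assume (b) in the second item. Apply Theorem \ref{kpointed} to $f^+$, and replace $(f,B)$ by $(\tau(-\gamma)f,B+\gamma)$. Then $B\subset Z(\Phi)$ and, by (\ref{extk}), $M(f)=DM(\Phi)$ has dimension $\mu(Z(\Phi))$. Lemma \ref{extrak} and Proposition \ref{image} give (c).

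Assume (c). In the first item, Proposition \ref{image} shows that $m^\Phi$ is admissible and that $M(f)\subset\CD(\Phi)$. Thus $\delta(f)\leq b(\Phi)=e(m^\Phi)$. In the second item, it shows that $Z(\Phi)-\gamma$ is admissible and that $M(f)\subset DM(\Phi)$. Thus $\delta(f)\leq\mu(Z(\Phi))$. In both cases the opposite inequality is already known, so (a) holds.

The statements on pointed splines are Theorems \ref{volpointed} and \ref{kpointed}, together with (\ref{extv}) and (\ref{extk}). The optimality of the constants is shown in Examples \ref{ex14} and \ref{ex13}. \hfill$\square$

\begin{corollary}\label{unimod}
Let $f$ and $\Phi$ be as in condition {\rm(c)} of the second item of Theorem \ref{main}. If the jumps of $f$ are quasi-polynomials, all the twists are roots of unity. If they are polynomials, all the twists equal $1$, and every basis of $V$ contained in $\Phi$ is a basis of $\Gamma$.
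\end{corollary}
\begin{proof}
The proof that (c) implies (a) shows that $M(f)=DM(\Phi)$. Let $\sigma\subset\Phi$ be a basis. There are $[\Gamma:\Z\sigma]$ characters $\chi:\Gamma\to\C^*$ with $\chi(\phi)=\zeta_\phi$ for $\phi\in\sigma$. They lie in $DM(\Phi)$, since every hyperplane misses an element of $\sigma$. A character which is a quasi-polynomial has finite order, and a character which is a polynomial is trivial. As every vector of $\Phi$ belongs to some basis $\sigma$, the result follows.
\end{proof}

\section{Some examples}\label{sec:ex}

In this section $\Gamma=\Z^r$, with standard basis $e_1,\dots,e_r$.

\begin{example}\rm
For the root system $B_2$, the jumps of the partition function are computed in \cite{BV}. With $s=a_1+a_2$ and $d=a_1-a_2$, they are, up to sign,
$$\tfrac12(a_1+1)(a_1+2),\qquad\tfrac12a_2(a_2+1),$$
$$\tfrac18\big(2d^2+4d+1-(-1)^d\big),\qquad\tfrac18\big(2s^2+8s+7+(-1)^s\big).$$
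Their translates span the polynomials of degree at most $2$ together with $(-1)^s$, so $\delta=7$. They vanish respectively for $a_1\in\{-1,-2\}$, $a_2\in\{0,-1\}$, $d\in\{0,-1,-2\}$ and $s\in\{-1,-2,-3\}$. Hence the octagon
$$0\leq a_1\leq3,\quad-1\leq a_2\leq2,\quad-1\leq d\leq3,\quad0\leq s\leq4$$
is admissible. Its area is $7$, and it is the zonotope of $B_2$.
\end{example}

\begin{example}\label{ex14}\rm
Let $r\geq2$. On the positive orthant, let $f$ be $1$ where $a_1>a_2$ and $2$ where $a_1<a_2$, and let $f$ be $0$ elsewhere. Then $f$ is pointed and $\delta(f)=1$. Take $m_H=1$ on the $r+1$ hyperplanes $a_i=0$ and $a_1=a_2$. The ring in the definition of $e(m)$ has dimension $k^{r-2}\lceil3k^2/4\rceil$, by the computation in Lemma \ref{threequarters}. So $e(m)=\delta(f)-\frac14$. Condition (c) fails. Indeed it would imply $b(\Phi)=1$, so that $\Phi$ would be a basis and only $r$ hyperplanes could carry a jump.
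\end{example}

\begin{example}\label{ex13}\rm
Let $r\geq3$, and let $f$ be the characteristic function of the cone
$$a_1\geq0,\ \dots,\ a_r\geq0,\quad a_1+a_2-a_3\geq0.$$
For $r=3$ this is a cone over a square. Again $f$ is pointed and $\delta(f)=1$. The body
$$B=\{a\in[0,1]^r:0\leq a_1+a_2-a_3\leq1\}$$
is admissible, because the $r+1$ corresponding open strips contain no lattice point. Its measure is $\frac23=\delta(f)-\frac13$. Condition (c) would imply $\mu(Z(\Phi))=1$, and it fails as before, since the cone has $r+1$ facets.
\end{example}

\begin{example}\rm
Flat splines must be excluded from Theorem \ref{main}. For $r\geq2$, the characteristic function of the half space $a_1\geq0$ has $\delta=1$. Every convex body in the strip $0\leq a_1\leq1$ is admissible, and $e(m)=\infty$ for the family consisting of $m_H=1$ on the single hyperplane $a_1=0$.
\end{example}

\end{document}
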